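\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]

\newcommand{\cg}{\mathop{\rm CG}\nolimits}
\newcommand{\RD}{{\rm RD}}
\newcommand{\Sp}{{\mathbb S}^2}

\begin{document}

\title{The Tammes problem for $N=14$:\\ the case of triangles and quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Musin and Tarasov found the arrangement of 14 points on the sphere with the largest minimum distance. Their proof is a computer search through about 1.5 billion plane graphs. Of these, $409\,771\,114$ have only triangular and quadrilateral faces, and the optimal graph is among them.

We settle this class by hand, including uniqueness. Angle sums and a count of edges show that the contact graph contains the graph of the rhombic dodecahedron, and concavity then gives the sharp bound.

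This is a partial result. We do not exclude contact graphs with larger faces, so we do not obtain a new proof of the full theorem.
\end{abstract}

\section{Introduction}

\subsection{The thirteen spheres problem}
Can thirteen unit balls with disjoint interiors touch one more unit ball? The question goes back to Newton and Gregory, and Sch\"utte and van der Waerden \cite{SvdW2} showed that the answer is no. Shorter arguments have been sought ever since, from Leech's sketch \cite{Lee} to Glazyrin's proof \cite{Gla}. In terms of the points of tangency, the result says that among any 13 points of the unit sphere $\Sp$ some two are less than $60^\circ$ apart.

\subsection{The Tammes problem}
For a finite set $X\subset\Sp$ let $\psi(X)$ be the least angular distance between two of its points, and put
$$
d_N:=\max\{\psi(X):\ X\subset\Sp,\ |X|=N\}.
$$
The problem of Tammes \cite{Tam} asks for $d_N$ and for the {\it maximal} arrangements, that is, those which attain it. The cases $N=3,4,6,12$ are due to L.~Fejes T\'oth \cite{FeT0}. Sch\"utte and van der Waerden \cite{SvdW1} treated $N=5,7,8,9$, Danzer \cite{Dan} treated $N=10,11$, and Robinson \cite{Rob} treated $N=24$. The case $N=13$ was settled with a computer by Musin and Tarasov \cite{MT13}.

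\subsection{The Tammes problem for $N=14$}
An arrangement $P_{14}$ with $\psi(P_{14})\approx55.67057^\circ$ has been known since the 1950s, see \cite[Ch.~VI]{FeT}. The upper bound for $d_{14}$ was lowered from $58.69^\circ$ \cite{FeT0} to $58^\circ$ by B\"or\"oczky and Szab\'o \cite{BS}, and then to $56.58^\circ$ by Bachoc and Vallentin \cite{BV}.

Musin and Tarasov \cite{MT14} proved that $P_{14}$ is the only maximal arrangement. They generate all candidates for its contact graph and discard all but five by linear programming, subdivision and nonlinear solvers. Four of the five are then ruled out, two by the study of a one-parameter family and two by a linear program for equilibrium stresses. We know of no other proof.

Here we replace both stages by a short argument for contact graphs whose faces are triangles and quadrilaterals. It uses no computer, no result of \cite{MT14}, and none of the bounds just quoted.

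\medskip
\noindent{\bf What is not proved.} To deduce the full theorem of \cite{MT14} from Theorem 1 below, one needs to know that the contact graph of a maximal arrangement has no face with five or more sides. We have not been able to prove this. The graphs with such faces form the larger part of the list in \cite{MT14}, and for them the computer search is still needed.

\medskip
\noindent{\bf Sources of the ideas.} The method of contact graphs comes from \cite{SvdW1,Dan}. The facts in Proposition 3.1 are classical, and we include their proofs. Our angle sums are small instances of the linear systems used in \cite{MT13,MT14}. Two adjacent triangles are viewed as an extreme rhombus in \cite[Sec.~4.1]{MT14} and, for packings in the plane, by Connelly and Dickinson \cite{CD}. The quartic equation for $\cos\psi(P_{14})$ is known, cf.\ \cite{Cohn}. Spherical tilings by rhombi of one shape, alone or with squares, are classified in \cite{CLY,Luk}; our rhombi may all be different. We have not found Lemma 1 or the proof of Lemma 2 in the literature.

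\section{Main theorem}

The polynomial $4c^4-2c^3+3c^2-1$ has derivative $2c(8c^2-3c+3)$, so it increases for $c>0$. Its only positive root $c_0\approx0.56395$ lies between $1/2$ and $3/5$. Put
$$
\delta:=\arccos c_0\approx55.67057^\circ .
$$

\begin{thm}
Let $X\subset\Sp$ consist of $14$ points, and let every face of its contact graph be a triangle or a quadrilateral. Then $\psi(X)\le\delta$, with equality if and only if $X$ is isometric to $P_{14}$.
\end{thm}

\subsection{Basic definitions}

\noindent{\bf Contact graphs.} Join two points of $X$ by the shorter arc whenever their distance is $\psi(X)$. By the triangle inequality these arcs do not cross, so they form a plane graph $\cg(X)$. The hypothesis of Theorem 1 means that the boundary of each face is a cycle of length 3 or 4. In particular, $\cg(X)$ is connected.

\medskip
\noindent{\bf The graph $M$.} Let $X$ be as in Theorem 1. Erase from $\cg(X)$ an edge that separates two triangular faces, and repeat this as long as possible. The result may depend on the choices made; we fix one and call it $M$. Its faces are triangles and quadrilaterals, and {\it no two triangles share an edge}.

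\medskip
\noindent{\bf The graph $\RD$.} Take an octahedron, place a new vertex in each face, join it to the three corners of that face, and erase the old edges. This is the graph $\RD$ of the rhombic dodecahedron. It has 14 vertices, and one quadrilateral face for each of the 12 edges of the octahedron. An {\it equator} of the octahedron is the 4-cycle that avoids a pair of opposite vertices, called its {\it poles}.

\medskip
\noindent{\bf The arrangement $P_{14}$.} Its contact graph is $\RD$ with diagonals added in four faces. We construct it in Section 4.3.

\subsection{Main lemmas}

\begin{lemma}
If $X$ is as in Theorem 1 and $\psi(X)\ge\delta$, then $M$ is isomorphic to $\RD$.
\end{lemma}

\begin{lemma}
If $|X|=14$ and $\cg(X)$ has a subgraph isomorphic to $\RD$, then $\psi(X)\le\delta$. Up to isometry, exactly one such arrangement, $P_{14}$, attains equality.
\end{lemma}

Theorem 1 is the combination of these two lemmas.

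\section{Proof of Lemma 1}

\subsection{Triangles and rhombi}

Let $X$ be any set of 14 points on $\Sp$, and put $d=\psi(X)$, $c=\cos d$. The open caps of radius $d/2$ about the points are disjoint. Comparing areas gives $\cos(d/2)\ge6/7$, so $d<90^\circ$. Define
$$
\alpha:=\arccos\frac{c}{1+c}\in(60^\circ,90^\circ),\qquad
\rho(u):=180^\circ-2\arctan\Bigl(c\tan\frac u2\Bigr).
$$

\begin{prop}
{\
\begin{enumerate}
\item Two vertices of $\cg(X)$ have at most two common neighbours.
\item Each 3-cycle bounds a triangle with angles $\alpha$. Each 4-cycle bounds a convex rhombus with angles $u,\rho(u),u,\rho(u)$ for some $u$. These polygons contain no point of $X$ except their corners.
\item The function $\rho$ is a decreasing, strictly concave involution of the interval $(0,180^\circ)$, and $\rho(\alpha)=2\alpha$.
\item Every angle $u$ of a rhombus in (2) satisfies
$$
\alpha\le u\le2\alpha,\qquad 3\alpha\le u+\rho(u)\le4\arctan(1/\sqrt c\,).
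$$
\end{enumerate}
}
\end{prop}

\begin{proof}
(1) Two distinct circles meet in at most two points.

(2) The angle of the triangle is given by the law of cosines. In a 4-cycle $xyzw$ the points $y,w$ lie on the perpendicular bisector of $xz$ and are mirror images in the great circle $xz$. So the cycle bounds a union of four congruent right triangles with hypotenuse $d$ and legs shorter than $d$. Its consecutive angles $u,u'$ satisfy $\cot(u/2)\cot(u'/2)=c$, that is, $u'=\rho(u)$. By convexity of caps, each point of these polygons is at distance less than $d$ from some corner. Hence only the corners belong to $X$.

(3) The relation between $u$ and $u'$ is symmetric, and
$$
\rho'(u)=-\frac{c}{\cos^2(u/2)+c^2\sin^2(u/2)}
$$
is negative and strictly decreasing. The rhombus made of two equilateral triangles gives $\rho(\alpha)=2\alpha$.

(4) Both diagonals have length at least $d$. So $u\ge\alpha$ and $\rho(u)\ge\alpha$, and the latter means $u\le2\alpha$. The concave function $u+\rho(u)$ equals $3\alpha$ at both ends of $[\alpha,2\alpha]$. Its derivative vanishes when $\tan^2(u/2)=1/c$, and there $\rho(u)=u$.
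\end{proof}

\subsection{Combinatorial and geometric properties of $M$}

For the rest of Section 3 let $X$ be as in Lemma 1. By Proposition 3.1(2) the faces of $M$ are equilateral triangles and convex rhombi. Moreover, {\it every 3-cycle and every 4-cycle of $M$ bounds a face}, since a diagonal inside a rhombus would separate two triangles.

Let $M$ have $t$ triangles, $q$ rhombi and $E$ edges. Euler's formula and $2E=3t+4q$ give
$$
t+2q=24,\qquad E=24+t/2 .
$$
Summing all angles, we get $14\cdot360^\circ\ge3\alpha t+6\alpha q=72\alpha$, which is Fejes T\'oth's bound. On the other hand, $c<3/5$ gives $\cos\alpha<3/8<\cos67.5^\circ$. Therefore
$$
67.5^\circ<\alpha\le70^\circ. \eqno(3.1)
$$
It follows that $\cos\alpha>1/3$ and $c>1/2$. So two consecutive angles of a rhombus add up to less than $4\arctan\sqrt2<219^\circ$.

All angles lie in $[\alpha,2\alpha]$, so every vertex has degree 3, 4 or 5. Let $n_j$ be the number of vertices of degree $j$. From $2E=56-n_3+n_5$ we obtain
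$$
n_3+t=8+n_5. \eqno(3.2)
$$

\begin{prop}
{\
\begin{enumerate}
\item A vertex of degree 3 lies on no triangle.
\item No two vertices of degree 3 are adjacent.
\item There is no vertex of degree 5.
\item If two opposite corners of a rhombus have degree 3, then at least one of its other corners lies on no triangle.
\end{enumerate}
}
\end{prop}

\begin{proof}
(1) Otherwise $360^\circ\le\alpha+2\alpha+2\alpha\le350^\circ$.

(2) An edge joining two such vertices would lie between two rhombi. Adding the six angles at its ends gives $720^\circ<2\cdot219^\circ+4\alpha\le718^\circ$.

(3) Suppose that $p$ has degree 5. Assume first that it lies on a triangle $pxy$, and add all angles at $p,x,y$. The triangle contributes $3\alpha$, and each of the three rhombi along its sides contributes at least $3\alpha$. There are two more angles at $p$ and, by (1), at least one more at each of $x$ and $y$. Thus $16\alpha\le1080^\circ$, contrary to (3.1).

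So $p$ is surrounded by rhombi. If a neighbour $x$ had degree at least 4, the angles at $p$ and $x$ would give $720^\circ\ge6\alpha+3\alpha+2\alpha$, again contrary to (3.1). Hence $n_3\ge5$. By (1) and (2), the $3n_3$ edges at vertices of degree 3 and the $3t$ sides of triangles are all different. By (3.2) the number of the remaining edges is
$$
k:=E-3(n_3+t)=t/2-3n_5. \eqno(3.3)
$$
Therefore $t\ge6n_5$, and (3.2) gives $8+n_5\ge5+6n_5$. This is false for $n_5\ge1$.

(4) Let $apa'p'$ be a rhombus in which $a$ and $a'$ have degree 3. Write the other faces at $a$ and $a'$ as
$$
apmb,\qquad ap'nb,\qquad a'pm'b',\qquad a'p'n'b'. \eqno(3.4)
$$
The vertices $p,p',b,b'$ have degree 4. Suppose that the fourth faces at $p$ and $p'$ are triangles, namely $pmm'$ and $p'nn'$. Then all six vertices of the closed walk $b\,m\,m'\,b'\,n'\,n$ have degree 4, and at each of them there are two angles on either side of the walk. So their 24 angles split into 12 pairs, one on each side of each edge of the walk. A pair consists of consecutive angles of a face. Its sum is $2\alpha$ for a triangle and at least $3\alpha$ for a rhombus.

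Each of $mm'$ and $nn'$ borders just one triangle. The edges $bm$ and $bn$ together border at most one, because two faces at $b$ are rhombi from (3.4) and the other two share an edge. The same holds for $b'm'$ and $b'n'$. Hence
$$
6\cdot360^\circ\ge4\cdot2\alpha+8\cdot3\alpha=32\alpha,
$$
contrary to (3.1).
\end{proof}

\subsection{Special edges}

The rest of the proof is combinatorial. Colour the vertices of degree 3 {\it black} and those of degree 4 {\it white}. Call an edge {\it rhombic} if it lies between two rhombi. Every edge at a black vertex is rhombic. A white vertex lies on no triangle, on one triangle, or on two opposite triangles. Accordingly:

\medskip
\noindent$(*)$ {\it The rhombic edges at a white vertex are all four edges, or two consecutive edges, or none.}
\medskip

Call a rhombic edge {\it special} if both its ends are white. These are the edges counted in (3.3). So their number $k$ satisfies
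$$
t=2k,\qquad n_3=8-2k. \eqno(3.5)
$$
We assume that $k\ge1$ and reach a contradiction in five steps.

\medskip
\noindent{\bf Step 1.} {\it No vertex has exactly three black neighbours.}

Let $o$ have neighbours $a_1,a_2,a_3,v$ in cyclic order, with only $v$ white. Then $ov$ is special. Let $ovxa_1$ and $ovya_3$ be the rhombi along it. By $(*)$ one of $vx$, $vy$ is special, and by symmetry we take it to be $vx$. Since $n_3\ge3$, (3.5) shows that $n_3=4$ and that $ov$, $vx$ are the only special edges.

Let $oa_2pa_3$ and $a_3ymp$ be the other faces at $a_3$. By $(*)$ one of $yv$, $ym$ is rhombic. As $y$ lies on no special edge and $v$ is white, $m$ is black. Now $p$ has the black neighbours $a_2,a_3,m$, so all four edges at $p$ are rhombic. The vertex $p$ is not adjacent to $a_1$, because $o$ and $p$ already have two common neighbours. Since $n_3=4$, the fourth edge at $p$ is special, and so $p\in\{v,x\}$. But $p\ne x$ because $x$ is adjacent to $a_1$, and $p\ne v$ because $a_3$ lies on no 3-cycle.

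\medskip
\noindent{\bf Step 2.} {\it No vertex has four black neighbours.}

Call such a vertex {\it full}. Let $o$ be full, with faces $oa_ip_ia_{i+1}$, the indices being taken modulo 4. Let $a_ip_{i-1}m_ip_i$ be the third face at $a_i$. The neighbours of $p_i$ are $m_i,a_i,a_{i+1},m_{i+1}$. So by Step 1 all the $m_i$ have the same colour. If they are black, then all the $p_i$ are full. Were this so for every full vertex, the full vertices and their neighbours would exhaust the connected graph $M$, and we would have $k=0$. We may therefore choose $o$ so that the $m_i$ are white.

If the fourth face at $p_i$ is a rhombus, then two special edges meet at $p_i$. The $p_i$ are distinct by Proposition 3.1(1), and $k\le2$ by (3.5). So this happens for at most one $i$, and we may assume that $p_im_im_{i+1}$ is a triangle for $i=1,2,3$. The other face along $m_2m_3$ is a rhombus. Since $m_2$ and $m_3$ have degree 4, it is $m_1m_2m_3m_4$. Then $p_4m_4m_1$ is a 3-cycle, and so bounds a face as well. We have now found all neighbours of $o,a_i,p_i,m_i$. These vertices form a component of $M$, although there are at most 13 of them.

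\medskip
\noindent{\bf Step 3.} {\it No rhombus has two black corners.}

Let $apa'p'$ be such a rhombus, and use the notation (3.4). By Steps 1 and 2 the vertices $m,m',n,n'$ are white. By Proposition 3.2(4) we may assume that $p$ lies on no triangle. Then $pm$ and $pm'$ are special. By $(*)$, so are one of $bm,bn$ and one of $b'm',b'n'$.

These four edges are distinct. Indeed, $b$ and $b'$ differ from $p$. They differ from $m,m',n,n'$, because $a$ and $a'$ lie on no 3-cycle. They differ from each other by Proposition 3.1(1). Thus $k\ge4$, and by (3.5) there are no black vertices, a contradiction.

\medskip
\noindent{\bf Step 4.} {\it There is no black vertex.}

Let $a$ be black, and let $H$ be the hexagon formed by the outer sides of its three rhombi. By Step 3 all vertices of $H$ are white. By $(*)$ each neighbour of $a$ lies on a special edge of $H$, and these three edges are distinct. By (3.5) we get $k=3$ and $n_3=2$. In particular, all special edges lie on $H$.

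Let $a'$ be the second black vertex. Its neighbours also lie on special edges, and hence on $H$. At most one of them is adjacent to $a$, since otherwise $a$ and $a'$ would be corners of one rhombus. So two of them, $m$ and $n$, are the corners opposite to $a$ in two of its rhombi. Let $ab$ be the common edge of these rhombi. The 4-cycle $a'mbn$ must bound a face. This is impossible, since $bm$ and $bn$ are opposite edges at the white vertex $b$.

\medskip
\noindent{\bf Step 5.} {\it The graph $M$ is not 4-regular.}

Otherwise $k=4$, $t=8$ and $E=28$. By $(*)$ every vertex lies on an even number of special edges. So these edges form a 4-cycle, which bounds a rhombus $Q$. Each corner of $Q$ lies on exactly one triangle, opposite to $Q$. Every other vertex lies on two opposite triangles.

Since all degrees are even, we can shade the faces in chessboard fashion, with $Q$ shaded. Through each vertex of $M$ draw an edge joining the two shaded faces there. This gives a connected plane graph $D$ with 14 edges. Its vertices are the shaded faces of $M$, and its faces correspond to the unshaded ones.

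By the description above and connectedness, all shaded faces except $Q$ are triangles. The shaded faces have $28=4+3\cdot8$ sides in all, so all eight triangles are shaded. Hence every face of $D$ has length 4, and $D$ is bipartite. In the class that does not contain $Q$ all degrees are 3. So 3 divides 14, which is false.

\medskip
Steps 4 and 5 contradict each other, and so $k=0$. By (3.5) there are no triangles, and there are eight black and six white vertices. Every edge joins vertices of different colours. In each rhombus draw the diagonal between its white corners. By Proposition 3.1(1) no two of these diagonals have the same ends. They form a simple 4-regular graph on six vertices, which can only be the graph of the octahedron. Each of its faces contains one black vertex, joined in $M$ to the three corners. Thus $M$ is isomorphic to $\RD$. \qed

\section{Proof of Lemma 2}

We keep the notation of Section 3.1. The graph $\RD$ is 3-connected, so its faces do not depend on the embedding. By Proposition 3.1 they are twelve rhombi with side $d$.

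For an edge $e$ of the octahedron, let $\varphi_e$ be the angle of the corresponding rhombus at the ends of $e$, and let $\theta_e=\rho(\varphi_e)$ be its other angle. Then $\varphi_e\ge\alpha$, and for each vertex $v$ and each face $f$ of the octahedron
$$
\sum_{e\ni v}\varphi_e=360^\circ,\qquad \sum_{e\subset f}\theta_e=360^\circ. \eqno(4.1)
$$
In particular, the twelve angles $\varphi_e$ add up to $1080^\circ$.

\subsection{The equators}

\begin{prop}
Every edge $e$ satisfies $\varphi_e\le180^\circ-\alpha$.
\end{prop}

\begin{proof}
Each edge lies on an equator. Number the edges of this equator $1,2,3,4$ in cyclic order, so that $\varphi_1$ is the largest of the four angles. The other eight edges are those at the two poles, and they contribute $720^\circ$ to the total. Hence
$$
\varphi_1+\varphi_2+\varphi_3+\varphi_4=360^\circ.
$$

Consider the four faces at one pole. The two that contain the edges 1 and 3 together contain each edge at this pole exactly once, and so do the other two. By (4.1),
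$$
\theta_1+\theta_3=\theta_2+\theta_4 .
$$
Since $\theta_1$ is the smallest of these four angles, $\theta_2$ and $\theta_4$ lie between $\theta_1$ and $\theta_3$. Now $\varphi_i=\rho(\theta_i)$ and $\rho$ is concave, so $\varphi_1+\varphi_3\le\varphi_2+\varphi_4$. Therefore $\varphi_1\le180^\circ-\varphi_3\le180^\circ-\alpha$.
\end{proof}

\subsection{The sharp bound}

Put
$$
F(d):=\rho(\alpha)+\rho(90^\circ)+\rho(180^\circ-\alpha).
$$
The plane $x+y+z=270^\circ$ cuts the cube $[\alpha,180^\circ-\alpha]^3$ in a hexagon whose vertices are the permutations of $(\alpha,90^\circ,180^\circ-\alpha)$. Since $\rho$ is strictly decreasing and strictly concave, every point of the cube with $x+y+z\le270^\circ$ satisfies
$$
\rho(x)+\rho(y)+\rho(z)\ge F(d), \eqno(4.2)
$$
with equality only at these six vertices.

Each edge of the octahedron lies in two faces, so the eight sums $\sum_{e\subset f}\varphi_e$ have average $270^\circ$. Take a face whose sum is at most $270^\circ$. By Proposition 4.1 we may apply (4.2) to its three angles $\varphi_e$, and (4.1) gives
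$$
F(d)\le360^\circ. \eqno(4.3)
$$

Let $r:=\cot(\alpha/2)=\sqrt{1+2c}$. Using $\rho(\alpha)=2\alpha$, we find
$$
F(d)=360^\circ+2\bigl(\alpha-\arctan c-\arctan(cr)\bigr).
$$
As $d$ grows, $\alpha$ increases while $c$ and $r$ decrease. So $F$ is strictly increasing. Since $\cot\alpha=c/r$, the equation $F(d)=360^\circ$ is equivalent to each of
$$
\frac cr=\frac{1-c^2r}{c(1+r)},\qquad r(1-c)=2c^2,\qquad 4c^4-2c^3+3c^2-1=0 .
$$
Thus $F(\delta)=360^\circ$, and (4.3) says that $d\le\delta$.

\subsection{The case of equality}

\noindent{\bf Uniqueness.} Let $d=\delta$. Then equality holds in (4.2) for every face whose sum is at most $270^\circ$. So no sum is below the average, and all eight equal $270^\circ$. Hence in every face the angles $\varphi_e$ are $\alpha$, $90^\circ$ and $180^\circ-\alpha$. Label the corresponding edges $-$, $0$ and $+$.

At a vertex of the octahedron consecutive edges have different labels, and by (4.1) the labels $+$ and $-$ occur equally often. So the cyclic pattern is $(+,-,+,-)$ or $(0,+,0,-)$. It follows that the four edges labelled $0$ form an equator. The signs alternate around each of its poles, and each vertex of the equator is joined to the poles by edges of opposite signs.

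Up to a symmetry of the octahedron there is exactly one such labelling. It fixes the shapes of all twelve rhombi, and hence fixes $X$ up to isometry.

\medskip
\noindent{\bf Existence.} Glue twelve rhombi with side $\delta$ according to this labelling. Since $F(\delta)=360^\circ$, all equations (4.1) hold. We obtain a closed simply connected surface of constant curvature 1, which is therefore isometric to $\Sp$. Let $P_{14}$ be the set of its vertices.

It remains to check that $\psi(P_{14})=\delta$. All angles $u$ of the rhombi lie in $[\alpha,2\alpha]$, so all diagonals have length at least $\delta$. From $c_0>1/2$ we get $\delta<60^\circ$ and $60^\circ<\alpha<\arccos(1/3)$, whence $\sin u\ge\sin2\alpha>3/5$. Let $h$ be the distance from a corner of a rhombus to the great circle through a side not containing that corner. Then
$$
\sin h=\sin\delta\,\sin u>\tfrac35\sqrt3\,\sin(\delta/2)>\sin(\delta/2).
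$$
So the open cap of radius $\delta/2$ about a vertex is covered by the rhombi at that vertex. If two such caps met, their centres would be corners of one rhombus, and these are at least $\delta$ apart. Thus the caps are disjoint and $\psi(P_{14})=\delta$. The contact graph consists of $\RD$ and the short diagonals of the four rhombi labelled $-$. \qed

\end{document}
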